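\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ver}{Vert}
\DeclareMathOperator{\Edg}{Edge}
\newcommand{\LoopGraph}{\xymatrix{\Delta \ar@{-}@(ul,dl)[]_{C_a} \ar[r]^{C_b} & {}}}

\title{Normal $p$-adic origamis by cutting one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A normal $p$-adic origami is a Galois covering of a Tate curve by a Mumford
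curve, branched over at most one point. Kremer proved that every ramified one
is uniformized by an HNN extension of a $p$-adic triangle group of type
$\Delta(a,a,b)$ along a cyclic group of order $a$. A short proof of this
theorem is given. It is the same for all primes $p$ and needs only Mumford's
uniformization, the Riemann--Hurwitz formula and basic Bass--Serre theory. The
main step is an explicit bijection which computes all ramification indices from
the quotient graph.
\end{abstract}

\section{Introduction}

Origamis are coverings of an elliptic curve with at most one branch point. Over
$\C_p$ one speaks of a \emph{$p$-adic origami} $X\to E$ if both curves are
Mumford curves, and calls it \emph{normal} if the covering is Galois. Kremer
\cite[Theorem 5.1]{Kre} showed that a normal $p$-adic origami with $g(X)>1$ has
the form $\Omega/\Gamma\to\Omega/G$, where $G$ is the fundamental group of a
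graph of groups
\[\LoopGraph\]
Here $\Delta$ is a $p$-adic triangle group of type $\Delta(a,a,b)$, the group
$C_n$ is cyclic of order $n$, and the arrow records the branch point, whose
index is $b$. A counterpart for complex Schottky groups is due to Hidalgo
\cite{Hid}.

The proof in \cite{Kre} works with Kato's quotient graph \cite{Kato}, whose ends
correspond to the branch points. It studies the subgraphs carrying non-trivial
and non-cyclic groups, and shows that each component of the latter yields a
triangle group. All of this rests on Bradley's formula for the number of branch
points \cite[Theorem 1]{Brad}, which is proved by comparing the dimensions of
$p$-adic Teichm\"uller spaces and Hurwitz spaces. An earlier approach to that
formula \cite{BradPre} glues Kato's explicit trees for the finite subgroups of
$\PGL_2$ and treats $p\le5$ separately. For amalgams, Bradley also deduces a
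description of the branch locus as a pushout \cite[\S2.3]{Brad}, and van der
Put and Voskuil have a counting formula of the same shape
(\cite[Theorem 5.3]{PV}, as recalled in \cite[Theorem 3.1]{VP}).

We use none of these results. After the preliminaries in
Section~\ref{sct:groups}, we compute the branch points \emph{together with
their indices} in Section~\ref{sct:graph}, by matching each vertex of a tree
with the edge that leads towards a given point of $\PP^1$. In
Section~\ref{sct:origamis} we then delete from the quotient graph a single edge
with cyclic group $C_a$. This lowers the genus to zero and adds two branch
points of index $a$, so what remains is the triangle group. No moduli spaces
occur, and we need neither the list of finite subgroups of $\PGL_2(\C_p)$ nor
the shape of the trees fixed by elements of $p$-power order.

Two ideas are borrowed. The matching of vertices with edges is classical, and is
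known in $K$-theory through Julg and Valette \cite{JV} and Pimsner \cite{Pim};
our contribution is to count ramification with it. The edge to be deleted is
found by Kremer's argument \cite[Lemma 4.2 and Prop.~4.4]{Kre}, which passes to
the group of a subgraph and applies Riemann--Hurwitz to an unramified covering.
We need it only for a circle, and give it in full in
Proposition~\ref{prop:circle}.

\section{Discontinuous groups and their signatures}\label{sct:groups}

In this section we state the classical facts that we use and fix a notation for
ramification indices. Let $p$ be any prime and $\PP:=\PP^1(\C_p)$. Stabilizers
are denoted by subscripts. The trivial group counts as cyclic.

\begin{defn}
For a subgroup $N\subset\PGL_2(\C_p)$ let $\LL(N)$ be the set of all limits
$\lim\gamma_n(y)$ with $y\in\PP$ and pairwise distinct $\gamma_n\in N$, and put
$\Omega(N):=\PP\setminus\LL(N)$. We call $N$ \emph{discontinuous} if
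$\Omega(N)\neq\emptyset$ and all orbits in $\PP$ have compact closure. A
\emph{Schottky group} is a finitely generated torsion-free discontinuous group,
possibly trivial.
\end{defn}

Discontinuity passes to subgroups and to overgroups of finite index, and
subgroups of finite index have the same limit set. We take two facts from
Mumford's theory \cite{Mum}; see \cite[Ch.~I, III and VII]{GvdP}, and \cite{PT}
for a recent account.

\begin{itemize}
\item[(U)] A Schottky group $\Gamma$ is free, say of rank $r$, and acts freely
on $\Omega(\Gamma)$. The quotient is a smooth projective curve of genus $r$,
called a \emph{Mumford curve}. The normalizer of $\Gamma$ in $\PGL_2(\C_p)$ acts
on this curve. For $r\ge2$ the automorphism group of the curve is this
normalizer modulo $\Gamma$.

\item[(T)] The group $\PGL_2(\C_p)$ acts by isometries on the real tree of closed
discs of positive radius in $\C_p$, and the points of $\PP$ are ends of this
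tree. Each element $\gamma\ne1$ of a Schottky group $\Gamma$ translates along
its \emph{axis}, the line joining its two fixed points. For $\Gamma\neq1$ these
axes span a locally finite tree $\T(\Gamma)$ whose set of ends is
$\LL(\Gamma)$. The action of $\Gamma$ on $\T(\Gamma)$ is free, and the quotient
is a finite graph.
\end{itemize}

Let $N\subset\PGL_2(\C_p)$ contain a Schottky group $\Gamma$ of rank $r$ as a
normal subgroup of finite index $d$. For $z\in\Omega(N)$ the group $N_z$ maps
isomorphically onto the stabilizer of $\Gamma z$ in $N/\Gamma$. So $N_z$ is
finite, and it is trivial for all but countably many $z$ because $N$ is
countable. Hence $\Omega(N)/\Gamma\to\Omega(N)/N$ is a Galois covering of curves
of degree $d$, with ramification index $|N_z|$ at $\Gamma z$.

\begin{defn}
The \emph{genus} $g(N)$ is the genus of $\Omega(N)/N$. The \emph{signature} of
$N$ is the finite formal sum
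\[s(N):=\sum_{z\in\Omega(N)/N}\bigl[\,|N_z|\,\bigr]\]
in the free abelian group on the symbols $[2],[3],\dots$, where $[1]:=0$. It has
one term for each branch point. We call $N$ a \emph{$p$-adic triangle group of
type} $\Delta(n_1,n_2,n_3)$ if $g(N)=0$ and $s(N)=[n_1]+[n_2]+[n_3]$ with all
$n_i\ge2$.
\end{defn}

Let $w$ be the additive map with $w([m])=1-\frac1m$. The Riemann--Hurwitz formula
then reads
\begin{equation}\label{eq:RH}
\frac{2-2r}{d}=2-2g(N)-w(s(N)).
\end{equation}
For a finite group $F$ we have $\Omega(F)=\PP$ and $r=g(F)=0$, so that
\begin{equation}\label{eq:finite}
\frac{2}{|F|}=2-w(s(F)).
\end{equation}
The following well-known lemma is all we need about finite groups.

\begin{lem}\label{lem:finite}
Let $F\subset\PGL_2(\C_p)$ be a finite group. If $F$ fixes a point of $\PP$, it
is cyclic. If $F$ is cyclic of order $a$, then $s(F)=2[a]$. If $F$ is not
cyclic, it has exactly three branch points.
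\end{lem}

\begin{proof}
If $F$ fixes $\infty$, then $(z\mapsto\lambda z+\mu)\mapsto\lambda$ embeds $F$
into $\C_p^\times$, since non-trivial translations have infinite order. So $F$
is cyclic. A cyclic group of order $a$ is conjugate to
$\{z\mapsto\zeta z:\zeta^a=1\}$, which has signature $2[a]$.

Each branch point contributes at least $\frac12$ to $w(s(F))<2$, so there are at
most three. If there are at most two, write $s(F)=[m_1]+[m_2]$ with
$1\le m_i\le|F|$. Then \eqref{eq:finite} gives $2/|F|=1/m_1+1/m_2$, hence
$m_1=|F|$. Thus $F$ fixes a point and is cyclic.
\end{proof}

\section{Ramification and the quotient graph}\label{sct:graph}

Let $G\subset\PGL_2(\C_p)$ contain a Schottky group $\Gamma$ of rank at least
$2$ as a normal subgroup of finite index. Then $G$ acts on $\T:=\T(\Gamma)$ with
finite stabilizers. As vertices of $\T$ we take the points of valency at least
three and the midpoints between adjacent such points, so that $G$ acts without
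inversion. The \emph{quotient graph} $\G:=\T/G$ is finite. For a vertex or edge
$x$ of $\G$ we write $G_x$ for the stabilizer of a lift of $x$; it is well
defined up to conjugacy. Edges are unoriented, and $g(Y)$ denotes the first
Betti number of a graph $Y$.

Given a connected subgraph $Y\subset\G$, choose a component $S$ of its preimage
in $\T$. We call the stabilizer $N\subset G$ of the tree $S$ the \emph{group of}
$Y$. The group of $\G$ is $G$ itself.

\begin{lem}\label{lem:subgraph}
We have $S/N=Y$, and $N_x=G_x$ for all vertices and edges $x$ of $S$. The group
$\Gamma_N:=\Gamma\cap N$ is a Schottky group of rank $g(S/\Gamma_N)$, normal and
of finite index in $N$. The set of ends of $S$ is $\LL(N)$.
\end{lem}

\begin{proof}
Paths in $Y$ can be lifted, so $S$ maps onto $Y$. As $G$ permutes the components
of the preimage of $Y$, an element of $G$ which maps some point of $S$ into $S$
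lies in $N$. This proves the first sentence. Now $\Gamma_N$ is normal of finite
index in $N$, so it acts freely on $S$ with finite quotient. It is therefore the
fundamental group of the finite graph $S/\Gamma_N$, which proves the second.

If $\Gamma_N=1$, then $N$ and $S$ are finite, and there are neither limit points
nor ends. Otherwise $S$ contains $\T(\Gamma_N)$, because a subtree invariant
under a translation contains its axis. Since $S/\Gamma_N$ is finite, $S$ lies
within bounded distance of $\T(\Gamma_N)$. So both trees have the same set of
ends, which by (T) is $\LL(\Gamma_N)=\LL(N)$.
\end{proof}

\begin{thm}\label{thm:signature}
The group $N$ of a connected subgraph $Y\subset\G$ satisfies
\[s(N)=\sum_{v\in\Ver Y}s(G_v)-\sum_{e\in\Edg Y}s(G_e)
\qquad\text{and}\qquad g(N)=g(Y).\]
\end{thm}

\begin{proof}
We assign to each $z\in\PP$ a vertex or an end $\rho(z)$ of $S$, in an
$N$-equivariant way. If $z\in\LL(N)$, then $z$ is an end of $S$ and we put
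$\rho(z):=z$. If $z\in\Omega(N)$, then the finite group $N_z$ fixes a vertex of
$S$, as does every finite group acting on a tree without inversion
\cite[I.4.3]{Ser}. Choose such a vertex $\rho(z)$ for one point $z$ in each
orbit, and put $\rho(\nu z):=\nu\rho(z)$ for $\nu\in N$.

For an edge $e$ of $S$ let $o_z(e)$ be the endpoint of $e$ which is farther from
$\rho(z)$. At every vertex other than $\rho(z)$ exactly one edge leads towards
$\rho(z)$. So $o_z$ is a bijection from $\Edg S$ onto
$\Ver S\setminus\{\rho(z)\}$ if $z\in\Omega(N)$, and onto all of $\Ver S$ if
$z\in\LL(N)$. In other words,
\begin{equation}\label{eq:bijection}
\Omega(N)\sqcup(\Edg S\times\PP)\longrightarrow\Ver S\times\PP,\qquad
\begin{aligned}z&\mapsto(\rho(z),z),\\ (e,z)&\mapsto(o_z(e),z)\end{aligned}
\end{equation}
is an $N$-equivariant bijection. For a vertex or edge $x$ of $S$, the $N$-orbits
in $Nx\times\PP$ correspond to the $G_x$-orbits in $\PP$, with the same
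stabilizers. For each $m\ge2$ we count on both sides of \eqref{eq:bijection} the
orbits with stabilizers of order $m$. This gives
$s(N)+\sum_e s(G_e)=\sum_v s(G_v)$.

The genus follows by the usual computation of an Euler characteristic. Let
$\Gamma_N$ have rank $r$ and index $d$ in $N$. A vertex or edge $x$ of $Y$ has
$d/|G_x|$ preimages in the graph $S/\Gamma_N$, whose Euler characteristic is
$1-r$. By \eqref{eq:finite} and the formula for $s(N)$,
\[\frac{2-2r}{d}=\sum_v\frac{2}{|G_v|}-\sum_e\frac{2}{|G_e|}
=2-2g(Y)-w(s(N)).\]
Comparison with \eqref{eq:RH} shows $g(N)=g(Y)$.
\end{proof}

Counting the terms of $s(N)$ with Lemma~\ref{lem:finite} recovers Bradley's
formula.

\begin{ex}
For the $5$-adic group $A_5*_{D_5}A_5$ of \cite[Example 4.9]{Kre} we obtain
genus zero and signature $2([2]+[3]+[5])-(2[2]+[5])=2[3]+[5]$. This agrees with
the type $\Delta(3,3,5)$ found there.
\end{ex}

\begin{prop}\label{prop:circle}
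Every circle $Y$ in $\G$ contains an edge $e$ such that $G_e$ is cyclic.
\end{prop}

\begin{proof}
Suppose not. Then the vertex groups of $Y$ are not cyclic either, so each vertex
group and each edge group has three branch points. A circle has as many vertices
as edges. By Theorem~\ref{thm:signature} the group $N$ of $Y$ therefore has no
branch points and genus one. Now \eqref{eq:RH} shows that $\Gamma_N$ has rank
one. The axis of a generator lies in $S$, and it is $N$-invariant because
$\Gamma_N$ is normal in $N$. The stabilizer $G_e=N_e$ of an edge $e$ on this axis
fixes $e$ pointwise, hence the whole axis, hence its two ends in $\PP$. By
Lemma~\ref{lem:finite} it is cyclic, a contradiction.
\end{proof}

\section{Normal $p$-adic origamis}\label{sct:origamis}

We can now prove Kremer's theorem.

\begin{thm}\label{thm:main}
Let $X\to E$ be a normal $p$-adic origami with $g(X)>1$ and ramification index
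$b$. It is isomorphic to $\Omega/\Gamma\to\Omega/G$, where $G$ is discontinuous,
$\Gamma$ is a normal Schottky subgroup of finite index, and
$\Omega=\Omega(\Gamma)=\Omega(G)$. Its Galois group is $G/\Gamma$. For some
$a\ge2$ there is a $p$-adic triangle group $\Delta\subset G$ of type
$\Delta(a,a,b)$ such that $G$ is the fundamental group of
\[\LoopGraph\]
That is, there are elements $\alpha_1,\alpha_2\in\Delta$ of order $a$ with
\[G\cong\langle\Delta,\gamma;\ \gamma\alpha_1=\alpha_2\gamma\rangle.\]
\end{thm}

\begin{proof}
Write $X=\Omega/\Gamma$ as in (U), and let $G$ be the preimage of the Galois
group in the normalizer of $\Gamma$. Then $G/\Gamma$ is the Galois group, $G$ is
discontinuous with $\Omega(G)=\Omega$, and $E=\Omega/G$. Thus $g(G)=1$ and
$s(G)=[b]$. Since $g(X)>1$, we have $b\ge2$ by \eqref{eq:RH}.

By Theorem~\ref{thm:signature} the graph $\G$ has genus one. By
Proposition~\ref{prop:circle} its circle contains an edge $e$ whose group is
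cyclic, say of order $a$. Deleting $e$ leaves a spanning tree $Y$ of $\G$. Let
$S\subset\T$ be a component of its preimage, with stabilizer $\Delta$.
Theorem~\ref{thm:signature}, applied to $Y$ and to $\G$, gives
\[g(\Delta)=0,\qquad s(\Delta)=s(G)+s(G_e)=[b]+2[a].\]
If $a$ were $1$, then \eqref{eq:RH} for $\Delta$ would give $2/d\ge1+1/b$, which
is impossible as $d\ge b\ge2$. So $\Delta$ is a triangle group of type
$\Delta(a,a,b)$.

The translates of $S$ are disjoint subtrees which contain all vertices of $\T$.
Collapsing each of them to a point gives a tree on which $G$ acts without
inversion. The quotient is a single loop, with vertex group $\Delta$ and edge
group $C_a$. A group acting on a tree without inversion is the fundamental group
of the quotient graph of groups \cite[I.5.4, Theorem 13]{Ser}, so $G$ has the
stated presentation. Explicitly, lift $e$ to an edge from $u\in S$ to $u'$ and
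let $\alpha_1$ generate its stabilizer. Then choose $\gamma\in G$ with
$\gamma u'\in S$, and put $\alpha_2:=\gamma\alpha_1\gamma^{-1}$.
\end{proof}

The arrow does not affect the fundamental group. In \cite{Kre} it is an end of
Kato's graph $\G^*(G)$, and the picture holds in that sense too. Kato's tree is
spanned by the fixed points of all non-trivial elements of $G$. It thus consists
of $\T$ and the rays from $\T$ to the ramification points $z\in\Omega$. These
points form one orbit, and $G$ preserves the distance from $\T$, so $\G^*(G)$ is
$\G$ with one ray attached. An element which fixes a point of the ray to $z$
also fixes the segment leading back to $\T$. The finite stabilizers along the
ray therefore decrease, and eventually equal $G_z\cong C_b$. Replacing the
subtree $Y$ by one vertex turns $\G^*(G)$ into the graph of the theorem.

The same cut can be repeated when the bottom curve has higher genus.

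\begin{cor}
Let $G$ be as in Section~\ref{sct:graph}, with genus $h$ and arbitrary
signature. Then $G$ is an HNN extension of a subgroup $\Delta$ with $h$ stable
letters, along cyclic groups of orders $a_1,\dots,a_h\ge1$, where
\[g(\Delta)=0\quad\text{and}\quad s(\Delta)=s(G)+2[a_1]+\dots+2[a_h].\]
\end{cor}

\begin{proof}
As long as a circle remains in $\G$, delete from it an edge with cyclic group,
using Proposition~\ref{prop:circle}. After $g(\G)=h$ steps a spanning tree is
left. Let $\Delta$ be its group, apply Theorem~\ref{thm:signature}, and collapse
as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
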